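\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=27mm,right=27mm,top=32mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

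\title{\bf\Large A characterization of the homogenized laws\\ of plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} We determine which strain-to-stress operators can be generated by homogenization in rate-independent infinitesimal strain plasticity, in every dimension $d\ge2$. An operator is a limit of effective laws of stationary ergodic media if and only if it satisfies an explicit family of work inequalities, of which Drucker's postulate is the simplest. Equivalently, it is the output of a sweeping process in a Hilbert space. Up to scalar factors, every such operator is approximated by periodic porous bodies made of one fixed material: a von Mises material for symmetric yield sets, a Rankine material in general. The work inequalities survive weak limits of solutions. This gives a homogenization theorem for arbitrary sequences of coefficients with uniform bounds, without periodicity, stationarity or an averaging assumption.
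\end{minipage}
\end{center}

\section{Introduction}

An elastoplastic composite stores its loading history in a field of microscopic residual stresses. On a large scale, it therefore does not behave like one of its constituents with averaged parameters. Homogenization theory replaces the composite by a hysteresis operator $\Sigma$, which maps an evolution of strains to an evolution of stresses. Once the microstructure is known, $\Sigma$ is given by a cell problem.

This leaves open what kind of material has been obtained. Which constitutive properties survive the mixing of materials? Given a model or a set of measurements, is there a composite that produces it? In linear elasticity the answer is due to Milton and Cherkaev \cite{MC}: symmetry and positivity are the only restrictions on the effective tensor, and two isotropic phases of high contrast suffice to approximate every such tensor. We prove the corresponding theorem for plasticity. Here the restrictions have to be found first, and they form an infinite family.

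\subsubsection*{Plasticity equations}

Let $d\ge2$, let $Q\subset\R^d$ be a bounded Lipschitz domain, and let $E:=\R^{d\times d}_s$ be the space of symmetric matrices. On $Q\times(0,T)$ we study
\begin{equation}\label{eq:eps}
-\nabla\cdot\sigma^\eps=f,\qquad
\nabla^su^\eps=C_\eps\sigma^\eps+p^\eps,\qquad
\dot p^\eps\in N_{K_\eps}(\sigma^\eps-B_\eps p^\eps),
\end{equation}
with $u^\eps=U$ on $\partial Q$ and $p^\eps(0)=0$. The unknowns are the displacement $u^\eps$, the stress $\sigma^\eps$ and the plastic strain $p^\eps$. The dot is the time derivative, and $N_K$ is the normal cone of a closed convex set $K$. This is the rate-independent case of the system of Heida and Schweizer \cite{HS}.

All coefficients are measurable in $x$. The compliance $C_\eps(x)$ and the hardening tensor $B_\eps(x)$ are symmetric maps on $E$ and satisfy, for some $\gamma>0$,
\begin{equation}\label{eq:bounds}
\gamma\,\Id\le C_\eps,\,B_\eps\le\gamma^{-1}\Id .
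\end{equation}
We keep track of the symmetry of the yield sets $K_\eps(x)\subset E$ with a parameter $\mu\in[0,1]$. A non-empty closed convex set $K$ is \emph{of class $\mu$} if
\[
-\mu K\subset K .
\]
Class $0$ consists of all closed convex sets that contain the origin. Class $1$ consists of the symmetric ones, such as those of von Mises and Tresca. We write $H^1_*$ for $H^1$-functions of time that vanish at $t=0$, and we set
\[
X:=H^1_*(0,T;E),\qquad \len(\xi):=\int_0^T|\dot\xi|\quad\text{for }\xi\in X .
\]

\subsubsection*{Known results on effective laws and their realization}

The periodic homogenization of plasticity with hardening is treated in \cite{AN,MT,SV,Vis}. Heida and Schweizer \cite{HS0} derived the effective equation $-\nabla\cdot\Sigma(\nabla^su)=f$ for non-periodic coefficients under an averaging assumption. In \cite{HS} they verified this assumption for stationary ergodic coefficients, with a Lipschitz condition on the spatial dependence of the flow rule.

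In one dimension the effective laws are Prandtl--Ishlinskii operators \cite{FK,Sch}. In higher dimensions, necessary conditions are classical. Normality and Drucker's postulate \cite{Dru} pass to the composite \cite{Hill}, and the effective material can be described with infinitely many internal variables \cite{Suq}. See \cite{Mie,HJN} for the formulation with generalized Prandtl--Ishlinskii operators. For perfect plasticity, Francfort and Giacomini \cite{FG} derived a two-scale limit. In their recent work \cite{FG2} on a scalar static model, they ask how much of the elastoplastic structure remains on the macroscopic scale. We know of no earlier description of the set of effective hysteresis laws for $d\ge2$.

The closest realization theorems concern problems without hysteresis. Besides \cite{MC}, these are the closure theorem for elasticity functionals of Camar-Eddine and Seppecher \cite{CS}, the synthesis of linear spring networks in \cite{GMO}, and the design of cable webs that support a prescribed cone of loads in \cite{BMMS}. We take from these works the idea of using a network of bars to implement linear relations. That an elastoplastic network defines a sweeping process goes back to Moreau \cite{Mor}, see also \cite{GJMC}. We need the converse.

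\subsubsection*{The characterization result}

A \emph{law} is a pair $(A,\Sigma)$ of a symmetric tensor $A:E\to E$, the elasticity tensor, and a map $\Sigma:X\to X$. We write $(A_n,\Sigma_n)\to(A,\Sigma)$ if $A_n\to A$ and if $\Sigma_n(\xi)\to\Sigma(\xi)$ uniformly on $[0,T]$ for every $\xi\in X$. We give two descriptions of the attainable laws. The first uses internal variables, the second only observable quantities.

\begin{defn}[Sweeping laws]\label{def:sweep}
A \emph{sweeping system} $(H,K,J)$ of class $\mu$ consists of a separable real Hilbert space $H$, a set $K\subset H$ of class $\mu$, and a linear map $J:E\to H$. Its law is given by $A:=J^*J$ and $\Sigma(\xi):=J^*y$, where $y\in H^1_*(0,T;H)$ solves
\begin{equation}\label{eq:sweep}
y(t)\in K,\qquad J\dot\xi(t)-\dot y(t)\in N_K(y(t))\quad\text{for a.e. }t .
\end{equation}
We call $(A,\Sigma)$ a \emph{sweeping law} of class $\mu$.
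\end{defn}

\begin{defn}[Work inequalities]\label{def:work}
Let $A$ be symmetric and positive definite. Consider a family of \emph{records} $(\xi,\sigma)\in X\times X$. A \emph{state} $c$ is a record together with a time $t_c\in[0,T]$, and $\sigma_c$ denotes the stress of this record at this time. All states with time $0$ are identified and denoted by $o$. We write $a\preceq b$ if $a$ and $b$ lie on the same record and $t_a\le t_b$. For such states and $\tau\in E$, we integrate along this record and set
\[
W(a,b;\tau):=\int_{t_a}^{t_b}(\sigma-\tau):\dot\pi\,dt,\qquad \pi:=\xi-A^{-1}\sigma .
\]
A \emph{test} is a finite list of weights $\lambda_k\ge0$, states $a_k\preceq b_k$, further states $c_k$, and factors $r_k\in\{1,-\mu\}$, such that
\begin{equation}\label{eq:test}
\cQ(g):=\sum_k\lambda_k\Big(|g(b_k)-r_kg(c_k)|^2-|g(a_k)-r_kg(c_k)|^2\Big)\ge0
\end{equation}
for every real function $g$ on the states with $g(o)=0$. The family \emph{satisfies the work inequalities} for $(A,\mu)$ if, for every test,
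\begin{equation}\label{eq:work}
\sum_k\lambda_k\,W(a_k,b_k;r_k\sigma_{c_k})\ge0 .
\end{equation}
\end{defn}

\begin{rem*}
Condition \eqref{eq:test} does not involve the material. It says that the combination of works in \eqref{eq:work} is non-negative for a linear spring with arbitrary elongations $g$. A single term with $c=a$ and $r=1$ gives $W(a,b;\sigma_a)\ge0$, a form of Drucker's postulate. Other tests compare several specimens with different histories.
\end{rem*}

The effective laws of random media and of porous bodies are recalled in Section \ref{ssec:setting}. Our main result is the following.

\begin{thm}[Characterization of effective laws]\label{thm:main}
Let $d\ge2$ and $\mu\in[0,1]$, and fix a base material $(C_0,K_0)$ as in Assumption \ref{ass:base}. Let $A$ be symmetric and positive definite, and let $\Sigma:X\to X$ be any map. The following are equivalent.
\begin{enumerate}
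\item[(i)] $(A,\Sigma)$ is a limit of effective laws of stationary ergodic media with yield sets of class $\mu$.
\item[(ii)] The records $(\xi,\Sigma(\xi))$, $\xi\in X$, satisfy the work inequalities for $(A,\mu)$.
\item[(iii)] $(A,\Sigma)$ is a sweeping law of class $\mu$.
\item[(iv)] $(A,\Sigma)$ is a limit of positive multiples of effective laws of periodic porous bodies made of the base material.
\item[(v)] $(A,\Sigma)$ is a limit of effective laws of periodic two-phase media of the form
\begin{equation}\label{eq:twophase}
C=\theta^{-1}C_0,\qquad B=\kappa\,\theta\,\Id,\qquad K=\theta K_0,
\end{equation}
where $\kappa>0$ is constant and $\theta(x)$ takes two positive values.
\end{enumerate}
In (i), (iv) and (v), the convergence is uniform on sets of strain paths of bounded length.
\end{thm}

\begin{rem*}
For $\mu=1$, any von Mises material can serve as base material. For $\mu=0$ one can take a Rankine material, and (iii) then allows every closed convex set $K\ni0$. Thus homogenization preserves a quadratic energy and a normality rule in the space of internal variables, and it imposes nothing else.

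The theorem has a version for incomplete data. By Theorem \ref{thm:interp}, any family of records that satisfies \eqref{eq:work} extends to a sweeping law. The work inequalities therefore give the optimal bounds on the response to a new strain path in terms of $A$ and of previous measurements.

As in \cite{MC}, the contrast of the approximating media is not bounded. We do not determine the closure at fixed contrast, and we do not treat rate-dependent flow rules.
\end{rem*}

Our second result shows that no other laws appear when stationarity is dropped. It is an analogue of the compactness of $H$-convergence \cite{MuT}. For the system \eqref{eq:eps}, it gives a local effective equation without the averaging assumption of \cite{HS0}. We use the data space
\[
\cD:=H^1_*(0,T;H^1(Q;\R^d))\times H^1_*(0,T;H^{-1}(Q;\R^d)).
\]

\begin{thm}[Homogenization of arbitrary microstructures]\label{thm:comp}
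Let $(C_\eps,B_\eps,K_\eps)$ be any sequence of coefficients that satisfy \eqref{eq:bounds} with a common $\gamma$ and have yield sets of class $\mu$. Then there are a subsequence and a family of operators $\Sigma_x$, measurable in $x\in Q$, with the following properties. Each $\Sigma_x$ belongs to a sweeping law of class $\mu$ with positive definite elasticity tensor. For all $(U,f)\in\cD$, the solutions of \eqref{eq:eps} satisfy
\[
u^\eps\weakto u\ \text{ in }H^1(0,T;H^1(Q)),\qquad
\sigma^\eps\weakto\Sigma_x(\nabla^su)\ \text{ in }H^1(0,T;L^2(Q)),
\]
where $u$ is the unique solution in $U+H^1_*(0,T;H^1_0(Q;\R^d))$ of
\begin{equation}\label{eq:limit}
-\nabla\cdot\Sigma_x(\nabla^su)=f .
\end{equation}
The subsequence determines $\Sigma_x$ for almost every $x$.
\end{thm}

An effective elasticity tensor is identified by $d(d+1)/2$ experiments. Theorem \ref{thm:main} implies that plasticity requires exponentially many, however precise they are.

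\begin{cor}[Identification of effective laws]\label{cor:ident}
There are $c,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $\eta>0$, and let at most $\exp(c\,\delta^{-1/4})$ strain paths of length at most $1$ be given. Then there are two periodic two-phase von Mises media, with effective elasticity tensors between $\frac12\Id$ and $2\,\Id$, whose effective stresses differ by at most $\eta$ along each given path, and by at least $\delta$ at the end of some path of length at most $1$.
\end{cor}

\subsection{Setting: media and their effective laws}\label{ssec:setting}

We use the stochastic setting of \cite{HS}. Let $\Omega$ be a probability space with an ergodic dynamical system $(\tau_x)_{x\in\R^d}$ and with separable $L^2(\Omega)$. Let $Z\subset L^2(\Omega;E)$ be the closed subspace of fields whose realizations are almost surely divergence free. Its orthogonal complement $Z^\perp$ consists of the symmetric parts of potential fields with mean zero. Periodic media correspond to $\Omega=\T^d:=\R^d/\Z^d$.

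A \emph{medium} is given by measurable coefficients $C(\omega),B(\omega),K(\omega)$ that satisfy \eqref{eq:bounds} for some $\gamma>0$. For $\xi\in X$, the cell problem asks for $z,p\in H^1_*(0,T;L^2(\Omega;E))$ with
\begin{equation}\label{eq:cell}
z\in Z,\qquad Cz+p-\xi\in Z^\perp,\qquad \dot p\in N_{K(\omega)}(z-Bp).
\end{equation}
The \emph{effective law} consists of $\Sigma(\xi):=\int_\Omega z$ and of the usual effective elasticity tensor. The latter is $A\zeta:=\int_\Omega z_\zeta$, where $z_\zeta\in Z$ and $Cz_\zeta-\zeta\in Z^\perp$.

\begin{assumption}[Base material]\label{ass:base}
Let $I_\mu:=\{s\in\R\,|\,s\le1,\ -\mu s\le1\}$. The tensor $C_0$ is symmetric and positive definite. The set $K_0\subset E$ is of class $\mu$ and contains $0$ in its interior. For some $k_0>0$,
\[
\{s\in\R\,|\,s\,e_1\otimes e_1\in K_0\}=k_0I_\mu .
\]
\end{assumption}

For $\mu=1$, the assumption holds for the yield sets of von Mises and Tresca. For every $\mu$, it holds for the Rankine set of matrices with all eigenvalues in $k_0I_\mu$.

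A periodic porous body is an open set $S\subset\T^d$, filled with the perfectly plastic base material. We use the stress formulation of its cell problem \cite{Mor,Suq}. For $\theta>0$, consider the sweeping system
\begin{equation}\label{eq:porous}
\begin{gathered}
H=\{z\in Z\,|\,z=0\text{ outside }S\},\qquad |z|_H^2=\theta^{-1}\int_S z:C_0z,\\
K=\{z\in H\,|\,z\in\theta K_0\text{ a.e.}\},\qquad J^*z=\int_Sz .
\end{gathered}
\end{equation}
Its law for $\theta=1$ is the \emph{effective law of the porous body}. For general $\theta$, both $A$ and $\Sigma$ are multiplied by $\theta$.

\subsection{Solution concepts and basic estimates}

Let $K\ni0$ be closed and convex in a Hilbert space $H$, and let $g\in H^1_*(0,T;H)$. Then there is a unique $y\in H^1_*(0,T;H)$ with values in $K$ and $\dot g-\dot y\in N_K(y)$ almost everywhere \cite[Th\'eor\`eme 3.6]{Bre}. We test the inclusion with $y(t\pm h)$, and with the solution $y'$ for a second input $g'$. This gives
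\begin{equation}\label{eq:basic}
(\dot g-\dot y,\dot y)=0,\qquad
\frac12\frac{d}{dt}|y-y'|^2\le(y-y',\dot g-\dot g') .
\end{equation}
In particular, $|\dot y|\le|\dot g|$, $|\dot g-\dot y|\le|\dot g|$, and $\|y-y'\|_\infty\le\int_0^T|\dot g-\dot g'|$.

For a sweeping law with $A\le\Lambda\,\Id$, the stresses $\sigma=\Sigma(\xi)$ and $\sigma'=\Sigma(\xi')$ thus satisfy
\begin{equation}\label{eq:mono}
|\dot\sigma|\le\Lambda|\dot\xi|,\qquad
\frac1{2\Lambda}|\sigma-\sigma'|^2(t)\le\int_0^t(\sigma-\sigma'):(\dot\xi-\dot\xi') .
\end{equation}
An integration by parts yields
\begin{equation}\label{eq:holder}
\|\sigma-\sigma'\|_\infty^2\le4\Lambda^2\big(\len(\xi)+\len(\xi')\big)\|\xi-\xi'\|_\infty .
\end{equation}
Hence convergence of sweeping laws can be checked on $A$ and on a countable dense subset of $X$. It is therefore metrizable, and successive approximations can be combined into one. Moreover, \eqref{eq:sweep} is invariant under monotone changes of time, so a path of length at most $\ell$ can be replaced by one with Lipschitz constant $\ell/T$. Such paths form a compact set in the uniform norm. By \eqref{eq:holder}, convergence of sweeping laws is uniform on paths of bounded length.

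The same facts apply to \eqref{eq:eps}. Solving the linear elastic problem for given $p^\eps$, we can write $\sigma^\eps-B_\eps p^\eps=g-\mathcal Gp^\eps$. Here $g$ is the purely elastic stress for the data, and $\mathcal G$ is a symmetric operator on $L^2(Q;E)$ with $\gamma\le\mathcal G\le2/\gamma$. The flow rule is then the above inclusion for $y=g-\mathcal Gp^\eps$ in the scalar product $(\mathcal G^{-1}\cdot,\cdot)$. With Korn's inequality, we obtain a unique solution and the estimates
\begin{align}
\|u^\eps\|_{H^1(0,T;H^1)}+\|\sigma^\eps\|_{H^1(0,T;L^2)}&\le c\,\|(U,f)\|_\cD,\label{eq:apriori}\\
\|u^\eps-\tilde u^\eps\|_{C([0,T];H^1)}+\|\sigma^\eps-\tilde\sigma^\eps\|_{C([0,T];L^2)}&\le c\,\|(U-\tilde U,f-\tilde f)\|_\cD,\label{eq:lip}
\end{align}
where $c$ depends only on $Q$, $T$ and $\gamma$.

We also record the well-known structure of the cell problem.

\begin{lem}\label{lem:cell}
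The effective law of a medium with yield sets of class $\mu$ is a sweeping law of class $\mu$.
\end{lem}

\begin{proof}
Let $H:=Z\times L^2(\Omega;E)$ with $|(z,\beta)|^2:=\int_\Omega (z:Cz+\beta:B^{-1}\beta)$. Let $\cK\subset H$ be defined by $z-\beta\in K(\omega)$ almost everywhere, and let $J^*(z,\beta):=\int_\Omega z$. Then $\cK$ is of class $\mu$, and $J\zeta=(z_\zeta,0)$, so that $J^*J=A$. With $p:=B^{-1}\beta$, the inclusion \eqref{eq:sweep} reads
\[
\int_\Omega(\dot\xi-C\dot z-\dot p):(z-z')+\int_\Omega\dot p:\big((z-\beta)-(z'-\beta')\big)\ge0
\qquad\forall(z',\beta')\in\cK .
\]
The field $z'\in Z$ and the selection $z'-\beta'$ of $K(\cdot)$ can be chosen independently. Since all initial values vanish, the inequality is equivalent to \eqref{eq:cell}.
\end{proof}

\subsection{Plan of the proof}

In Section \ref{sec:work} we reconstruct internal variables from the work inequalities, and we prove a convergence criterion for sweeping systems. Section \ref{sec:main} contains the construction of microstructures. We approximate the convex set by a polyhedron and build a periodic truss whose self-stresses are exactly the internal variables. Some bars store the energy, and other bars yield on the faces of the polyhedron. The truss is then moved into general position and thickened to a porous body. Theorem \ref{thm:comp} and Corollary \ref{cor:ident} are proved in Section \ref{sec:cons}. The example in the appendix shows that the work inequalities cannot be replaced by the monotonicity \eqref{eq:mono}.

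\section{Work inequalities and sweeping systems}\label{sec:work}

\subsection{Reconstruction of internal variables}

The next theorem plays the role of Rockafellar's theorem on cyclically monotone sets \cite{Roc}. We treat the Gram matrix of the unknown vectors as the variable, as is done for interpolation problems in optimization \cite{THG}.

\begin{thm}[Interpolation of records]\label{thm:interp}
Let $A$ be symmetric and positive definite. A family of records satisfies the work inequalities for $(A,\mu)$ if and only if there is a sweeping law $(A,\Sigma)$ of class $\mu$ with $\sigma=\Sigma(\xi)$ for each record $(\xi,\sigma)$.
\end{thm}

\begin{proof}
We show that both properties are equivalent to the existence of vectors $\eta_c$ in a Hilbert space, one for each state, with $\eta_o=0$ and
\begin{equation}\label{eq:eta}
|\eta_b-r\eta_c|^2-|\eta_a-r\eta_c|^2\le2W(a,b;r\sigma_c)
\end{equation}
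for all $a\preceq b$, all $c$, and $r\in\{1,-\mu\}$.

\smallskip\emph{Step 1: Necessity.} Let the records come from a sweeping system, and let $y_c$ be the value of the solution of \eqref{eq:sweep} in the state $c$. We decompose orthogonally $y=JA^{-1}\sigma+\eta$ with $J^*\eta=0$. Since $ry_c\in K$,
\[
0\le(J\dot\xi-\dot y,y-ry_c)=\dot\pi:(\sigma-r\sigma_c)-(\dot\eta,\eta-r\eta_c).
\]
Integration gives \eqref{eq:eta}. Given a test, we add the inequalities \eqref{eq:eta} with the weights $\lambda_k$. The left hand side is the sum of $\cQ(g)$ over the coordinates $g$ of $\eta$ in an orthonormal basis. It is non-negative, and \eqref{eq:work} follows.

\smallskip\emph{Step 2: The work inequalities imply \eqref{eq:eta}.} Let $F$ be a finite set of states different from $o$. The conditions \eqref{eq:eta} with $a,b,c\in F\cup\{o\}$ are finitely many linear conditions
\[
\langle M_j,G\rangle\le2W_j,\qquad j=1,\dots,n,
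\]
on the Gram matrix $G=((\eta_a,\eta_b))_{a,b\in F}$. Here $M_j$ is the symmetric matrix of the corresponding term in \eqref{eq:test}. Consider the convex cone
\[
\mathcal C:=\big\{(\langle M_j,G\rangle+s_j)_{j}\ \big|\ G\text{ positive semidefinite},\ s_j\ge0\big\}\subset\R^n .
\]
For $a=c=o$ we have $\langle M_j,G\rangle=G_{bb}$. Along a convergent sequence in $\mathcal C$, the diagonal of $G$ is therefore bounded, and so are $G$ and $s$. Hence $\mathcal C$ is closed.

Suppose that $(2W_j)_j\notin\mathcal C$. By separation, there is $\lambda\in\R^n$ that is non-negative on $\mathcal C$ and satisfies $\sum_j\lambda_jW_j<0$. The first property means that $\lambda_j\ge0$ and that $\sum_j\lambda_jM_j$ is positive semidefinite. So $\lambda$ defines a test that violates \eqref{eq:work}. This contradiction shows that an admissible matrix $G$ exists for every $F$.

We extend these matrices by zero to all pairs of states. They satisfy $|G_{ab}|^2\le4W(o,a;0)W(o,b;0)$, where both factors are non-negative by \eqref{eq:work}. By Tychonoff's theorem, there is a positive semidefinite kernel on the set of all states that satisfies all conditions at once. It is the Gram kernel of vectors $\eta_c$ that span a dense subspace of a Hilbert space $H'$.

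\smallskip\emph{Step 3: Construction of the system.} Let $H:=E\times H'$ with $|(\sigma,\eta)|^2:=\sigma:A^{-1}\sigma+|\eta|^2$, and let $J\zeta:=(A\zeta,0)$. Then $J^*(\sigma,\eta)=\sigma$ and $J^*J=A$. We set $y_c:=(\sigma_c,\eta_c)$ and define $K$ as the closed convex hull of all $y_c$ and $-\mu y_c$. Since $y_o=0$, this set is of class $\mu$.

Fix a record and write $y(t)$ for its vectors. For $k=ry_c$, inequality \eqref{eq:eta} states that
\begin{equation}\label{eq:evi}
\tfrac12|y(t)-k|^2-\tfrac12|y(s)-k|^2\le\int_s^t(\sigma-J^*k):\dot\xi\qquad\text{for }s\le t .
\end{equation}
Both sides are continuous and affine in $k$, so \eqref{eq:evi} holds for all $k\in K$. The choice $k=y(s)$ gives $|y(t)-y(s)|\le\int_s^t(|\dot\sigma|+|\dot\xi|)$, hence $y\in H^1_*(0,T;H)$. We differentiate \eqref{eq:evi} at the common Lebesgue points of $\dot y$ and $\dot\xi$ and obtain \eqref{eq:sweep}. Thus $\sigma=\Sigma(\xi)$.

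Finally, by \eqref{eq:basic}, the vector $y(t)$ depends continuously on $(\xi,t)$. Since $X\times[0,T]$ is separable, so is $H$.
\end{proof}

\begin{cor}\label{cor:closed}
Let sweeping laws $(A_n,\Sigma_n)$ of class $\mu$ converge to $(A,\Sigma)$, with $A$ positive definite. Then $(A,\Sigma)$ is a sweeping law of class $\mu$. The set $\cL_\mu(A)$ of all $\Sigma$ for which $(A,\Sigma)$ is such a law is a compact metrizable space.
\end{cor}

\begin{proof}
We index the states by $(\xi,t)\in X\times[0,T]$, so that the tests do not depend on $n$. The formula
\begin{equation}\label{eq:Wformula}
W(a,b;\tau)=\int_{t_a}^{t_b}(\sigma-\tau):\dot\xi-\frac12\Big[(\sigma-\tau):A^{-1}(\sigma-\tau)\Big]_{t_a}^{t_b}
\end{equation}
shows that \eqref{eq:work} passes to the limit, and Theorem \ref{thm:interp} gives the first claim. By \eqref{eq:mono} and the Arzel\`a--Ascoli theorem, a sequence in $\cL_\mu(A)$ has a subsequence that converges on a countable dense subset of $X$. By \eqref{eq:holder} it converges on all of $X$, and by \eqref{eq:mono} the limit has values in $X$. The first claim applies to this limit.
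\end{proof}

\subsection{Convergence of sweeping systems}

All approximations below rest on one criterion. It is a version, for varying Hilbert spaces, of the known stability of rate-independent evolutions under Mosco convergence, compare \cite{MRS}.

\begin{lem}[Convergence criterion]\label{lem:conv}
Let $(H_n,K_n,J_n)$ and $(H,K,J)$ be sweeping systems. Let $R_n:H\to H_n$ be bounded linear maps with $|R_ny|\to|y|$ for all $y\in H$. Assume:
\begin{enumerate}
\item[(a)] $\dist(R_nk,K_n)\to0$ for every $k\in K$.
\item[(b)] If, along a subsequence, $y_n\in H_n$ is bounded and $R_n^*y_n\weakto y$, then $J_n^*y_n\to J^*y$. If in addition $y_n\in K_n$, then $y\in K$.
\end{enumerate}
Then the laws converge.
\end{lem}

\begin{proof}
The maps $R_n$ are uniformly bounded, and polarization gives $R_n^*R_ny\weakto y$. We apply (b) to unit vectors on which $J_n^*-J^*R_n^*$ attains its norm, and find $\|J_n-R_nJ\|\to0$. In particular, $A_n\to A$.

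Let $y_n$ and $y$ be the solutions for $\xi\in X$. We set $\nu_n:=J_n\dot\xi-\dot y_n$, $\nu:=J\dot\xi-\dot y$ and $w_n:=y_n-R_ny$. Then
\[
\frac12\frac d{dt}|w_n|^2=\big((J_n-R_nJ)\dot\xi,w_n\big)+(\nu_n,R_ny-y_n)+(\nu,R_n^*w_n).
\]
By \eqref{eq:basic}, each term is bounded by $c|\dot\xi(t)|$ with $c$ independent of $n$. Fix a time at which all inclusions hold. The first term tends to zero. The second is at most $|\nu_n|\dist(R_ny,K_n)$, which tends to zero by (a). By (b), every weak cluster point of $R_n^*w_n$ has the form $k-y$ with $k\in K$, so the upper limit of the third term is non-positive. Dominated convergence, applied to the positive parts, gives $\sup_t|w_n|\to0$. Therefore
\[
J_n^*y_n=J_n^*w_n+J_n^*R_ny\to J^*y
\]
at every time. The convergence is uniform by \eqref{eq:mono}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Reduction to polyhedral systems}

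We call a sweeping system \emph{polyhedral} if $H=\R^m$ with the Euclidean norm and if, for some vectors $a_j\in\R^m$,
\begin{equation}\label{eq:poly}
K=\{y\in\R^m\,|\,a_j\cdot y\in I_\mu\text{ for }j=1,\dots,N\}.
\end{equation}

\begin{lem}\label{lem:poly}
Every sweeping law of class $\mu$ is a limit of laws of polyhedral systems.
\end{lem}

\begin{proof}
Let $(a_j)$ be a dense sequence in the polar set $\{a\in H\,|\,(a,k)\le1\ \forall k\in K\}$. By the bipolar theorem and $-\mu K\subset K$, the set $K$ is the intersection of the decreasing sets $K_N:=\{y\,|\,(a_j,y)\in I_\mu\text{ for }j\le N\}$. Lemma \ref{lem:conv} with $R_N=\Id$ shows that the laws of $(H,K_N,J)$ converge to the given one. Let $H_N$ be the span of $JE$ and $a_1,\dots,a_N$. Since $K_N=(K_N\cap H_N)+H_N^\perp$, the system $(H,K_N,J)$ has the same law as its restriction to $H_N$.
\end{proof}

\subsection{Synthesis of periodic trusses}

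\begin{defn}[Trusses]\label{def:truss}
A \emph{truss} is a finite directed graph, with loops and multiple edges allowed. Each node has a position in $\T^d$. Each edge $b$, called a \emph{bar}, has a vector $v_b\in\R^d\setminus\{0\}$ that leads, modulo $\Z^d$, from its tail to its head. We set $\ell_b:=|v_b|$ and $n_b:=v_b/\ell_b$.

An axial force $q_b\in\R$ defines the \emph{flux} $q_bn_b$ from the tail to the head. A family $q=(q_b)_b$ is a \emph{self-stress} if the incoming and outgoing fluxes balance at each node. We denote the space of self-stresses by $V$, and the mean stress by
\[
M(q):=\sum_b q_bn_b\otimes v_b=\sum_b\ell_bq_b\,n_b\otimes n_b .
\]
Given cross-sections $s_b>0$, the \emph{law of the truss} is that of the sweeping system with $H=V$, $J^*=M$ and
\begin{equation}\label{eq:truss}
|q|_H^2=\sum_b\frac{\ell_bc_b}{s_b}\,q_b^2,\qquad
K=\{q\in V\,|\,q_b\,n_b\otimes n_b\in s_bK_0\ \forall b\},
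\end{equation}
where $c_b:=(n_b\otimes n_b):C_0(n_b\otimes n_b)$.
\end{defn}

At this stage, different nodes may have the same position and bars may overlap. This freedom makes the following construction purely algebraic.

\begin{lem}[Trusses with prescribed self-stresses]\label{lem:linear}
Let $L:\R^m\to E$ and $g_1,\dots,g_N:\R^m\to\R$ be linear. Then there are a truss, an isomorphism $y\mapsto q(y)$ from $\R^m$ onto $V$, and distinct bars $b_1,\dots,b_N$ with vector $e_1$, such that
\[
q_{b_j}(y)=g_j(y)\quad\text{for }j=1,\dots,N,\qquad M(q(y))=Ly .
\]
\end{lem}

\begin{proof}
\emph{Step 1: A gear.} Let $n,n'$ be linearly independent unit vectors and let $\rho\ne0$. A gear has four terminal nodes $P_-,P_+,P'_-,P'_+$, all placed at $0$, and four inner nodes placed at $\pm n$ and $\pm\rho n'$. It has eight bars:
\begin{itemize}
\item the four sides of the parallelogram, from $\epsilon'\rho n'$ to $\epsilon n$, with vectors $\epsilon n-\epsilon'\rho n'$, where $\epsilon,\epsilon'\in\{\pm1\}$;
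\item two connectors with vector $-n$, from $P_-$ to $-n$ and from $n$ to $P_+$;
\item two connectors with vector $-\rho n'$, from $P'_-$ to $-\rho n'$ and from $\rho n'$ to $P'_+$.
\end{itemize}
We determine the forces that are balanced at the inner nodes. Write the flux in each side as a multiple of its vector. At $\pm n$, the balance of the $n'$-components shows that the two adjacent sides have the same multiplier. At $\pm\rho n'$, the same follows from the $n$-components. Hence all four multipliers have a common value $s/2$. The remaining equations hold if and only if the first two connectors have flux $sn$ and the other two have flux $\rho sn'$.

The balanced forces thus form a one-dimensional space with parameter $s$. The gear carries the flux $sn$ from $P_-$ to $P_+$, and the flux $\rho sn'$ from $P'_-$ to $P'_+$. The sides contribute $2s(n\otimes n+\rho^2n'\otimes n')$ to $M$, and the connectors contribute the negative of this. So a gear does not contribute to the mean stress.

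\smallskip\emph{Step 2: Additional outputs.} Let $v_0:=e_1-e_2$, and let $v_j:=e_1$ for $1\le j\le N$. Let $v_{N+1},\dots,v_{N'}$ be the vectors $e_k$ and $e_k+e_l$ with $k<l$. We set $n_j:=v_j/|v_j|$. No $n_j$ with $j\ge1$ is parallel to $n_0$. The matrices $n_j\otimes n_j$ with $j>N$ form a basis of $E$. Hence there are linear forms $g_j$, $N<j\le N'$, such that
\begin{equation}\label{eq:mean}
\sum_{i=1}^m y_i\,n_0\otimes v_0+\sum_{j=1}^{N'}g_j(y)\,n_j\otimes v_j=Ly\qquad\forall y\in\R^m .
\end{equation}
We write $g_j(y)=\sum_ig_{ji}y_i$.

\smallskip\emph{Step 3: Wiring.} Take $m$ input bars with vector $v_0$, and output bars $b_j$ with vectors $v_j$, $1\le j\le N'$. Their end nodes are distinct and are all placed at $0$. For each pair $(i,j)$ with $g_{ji}\ne0$, take a gear with $n=n_0$, $n'=n_j$ and $\rho=g_{ji}$.

For fixed $i$, we connect the input bar $i$ and the terminal pairs $(P_-,P_+)$ of the gears $(i,\cdot)$ in series, so that they form one directed cycle. If there is no such gear, the bar is closed to a loop. For fixed $j$, we identify the terminals $P'_-$ of all gears $(\cdot,j)$ with the head of $b_j$, and their terminals $P'_+$ with the tail of $b_j$.

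Let $y_i$ be the force in the input bar $i$. The balance along the cycle $i$ says that all its gears have the parameter $s=y_i$. The balance at either end of $b_j$ says that $q_{b_j}=\sum_ig_{ji}y_i$. There are no other nodes, so $y\in\R^m$ parametrizes $V$. By Step 1 and \eqref{eq:mean}, the mean stress is $Ly$.
\end{proof}

All bars consist of the same material. The gears allow us to use some of them as springs that do not yield, and others as sliders that store almost no energy.

\begin{lem}\label{lem:truss}
The law of a polyhedral system is a limit of laws of trusses.
\end{lem}

\begin{proof}
Let $K$ be as in \eqref{eq:poly}, let $\delta>0$, and let $c_0$ be the value of $c_b$ for $n_b=e_1$. We apply Lemma \ref{lem:linear} with $L=J^*$ and with $N+m$ prescribed forces. These forces and the cross-sections of their bars are
\[
q_b=\delta k_0\,a_j\cdot y,\quad s_b=\delta\quad(j\le N),
\qquad\quad
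q_b=\frac{y_i}{\delta},\quad s_b=\frac{c_0}{\delta^2}\quad(i\le m).
\]
By Assumption \ref{ass:base}, the bars of the first group impose exactly the constraint $y\in K$. Their contribution to $|q(y)|_H^2$ is $c_0k_0^2\delta\sum_j(a_j\cdot y)^2$. The bars of the second group contribute $|y|^2$ and impose $y_i\in(c_0k_0/\delta)I_\mu$. We give all other bars such large cross-sections that they contribute at most $\delta|y|^2$ in total, and that their constraints hold for $|y|\le1/\delta$. This is possible since $0$ is an interior point of $K_0$.

Let $(H_\delta,K_\delta,J_\delta)$ be the system of this truss, and let $R_\delta y:=q(y)$. Then $R_\delta$ is bijective, $J_\delta^*R_\delta=J^*$, and $R_\delta^*R_\delta\to\Id$ as $\delta\to0$. The set $R_\delta^{-1}K_\delta$ is contained in $K$, and it contains any given point of $K$ for small $\delta$. Lemma \ref{lem:conv} applies.
\end{proof}

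\subsection{General position}

We call a truss \emph{embedded} if its nodes have distinct positions, and if its bars are segments $\Gamma_b\subset\T^d$ of length less than $1/10$ that meet only at common end nodes. A small displacement of the nodes can destroy self-stresses. We prevent this by first adding bars that carry no force.

\begin{lem}\label{lem:embed}
The law of a truss is a limit of laws of embedded trusses.
\end{lem}

\begin{proof}
\emph{Step 1: Subdivision.} Call a bar \emph{short} if its length is less than $1/10$. We cut every bar into at least three short pieces with the same cross-section. The balance at the new nodes makes the forces in the pieces equal, so the law is unchanged. The graph now has no loops and no multiple edges.

\smallskip\emph{Step 2: Bracing.} We add as new nodes the vertices of a periodic grid of cubes with diameter less than $1/10$. Let $n$ be the total number of nodes. The space $V$ is the kernel of the equilibrium matrix. Its column for the bar $b$ is the vector in $(\R^d)^n$ with entry $n_b$ at the head and $-n_b$ at the tail. All columns are orthogonal to the constant vectors, so the rank is at most $d(n-1)$.

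We claim that the columns of all possible short bars between the nodes span a space of dimension $d(n-1)$. Let $w\in(\R^d)^n$ be orthogonal to all of them. On the vertices of one grid cube we have $(w(x)-w(x'))\cdot(x-x')=0$ for all pairs. So $w$ agrees there with an affine map with skew-symmetric gradient. Such a map is determined by its values on a hyperplane. Hence adjacent cubes of the grid, lifted to $\R^d$, give the same map. By periodicity, this map is a constant $w_0$. For any other node $x$, the vector $w(x)-w_0$ is orthogonal to the vectors from $x$ to the vertices of a cube that contains $x$. Thus $w(x)=w_0$, which proves the claim.

We can therefore add short bars, each of which increases the rank, until the rank is $d(n-1)$. The new bars get cross-section $1$. They carry no force in any self-stress, so the law is unchanged. No multiple edges are created, since a repeated short bar does not increase the rank.

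\smallskip\emph{Step 3: Perturbation.} We now move the nodes slightly and change the vectors $v_b$ accordingly. The rank is maximal, hence locally constant. So the perturbed space $V'$ has the dimension of $V$, and it converges to $V$ as the perturbation tends to zero. We apply Lemma \ref{lem:conv} with the Euclidean projections from $V$ to $V'$. Condition (b) follows from the continuity of the coefficients in \eqref{eq:truss} and in $M$, since $K_0$ is closed. Condition (a) holds because, for $q\in K$ and $0<\lambda<1$, each matrix $\lambda q_b\,n_b\otimes n_b$ is an interior point of $s_bK_0$. The law is thus continuous under the perturbation.

Short bars with a common point can be lifted together isometrically to $\R^d$. For almost every perturbation, no two nodes coincide, no lifts of three distinct nodes are collinear, and no three bars with six distinct end nodes have a common point. The only remaining intersections are then crossings of exactly two non-parallel bars at interior points. We insert a node at each crossing. As the two directions are independent, the balance at this node says that each of the two bars has the same force on both sides. The law is unchanged, and the truss is embedded.
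\end{proof}

\subsection{From trusses to porous bodies}

The passage from thin elastic structures to networks is classical, see \cite{Zhi}. Here the stress fields must in addition satisfy the yield condition pointwise, also in the junctions. We use wide junctions and transfer the force gradually to the thin bars.

\begin{lem}\label{lem:thick}
The law of an embedded truss is a limit of laws of systems \eqref{eq:porous}.
\end{lem}

\begin{proof}
\emph{Step 1: Geometry.} For small $h>0$ we set
\[
\theta:=h^{1-d},\qquad \delta:=h|\log h|,\qquad \varrho:=\sqrt h .
\]
Near a bar $b$ we use orthonormal coordinates $(x_1,x')\in\R\times\R^{d-1}$ in which $\Gamma_b=[0,\ell_b]\times\{0\}$. Let $D_b\subset\R^{d-1}$ be the centered open ball of measure $s_b/\theta$. Its radius is of order $h$. We define the tubes
\[
\cT_b:=(2\varrho,\ell_b-2\varrho)\times D_b .
\]
Let $\cU_h$ be the open $\delta$-neighborhood of the end pieces of length $3\varrho$ of all bars, and let $S_h:=\cU_h\cup\bigcup_b\cT_b$. We have $\theta|\cU_h|\le c\,\theta\delta^{d-1}\varrho\to0$. Therefore, in the sense of measures,
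\begin{equation}\label{eq:mass}
\theta\,1_{S_h}\,dx\weakto\sum_bs_b\,\cH^1|_{\Gamma_b}.
\end{equation}
Let $(H_h,K_h,J_h)$ be the system \eqref{eq:porous} for $S_h$ and $\theta$. We verify the assumptions of Lemma \ref{lem:conv} along any sequence $h\to0$.

\smallskip\emph{Step 2: Admissible stress fields.} For $q\in V$, the measure $\sum_bq_b\,n_b\otimes n_b\,\cH^1|_{\Gamma_b}$ is divergence free on $\T^d$. Let $z^0$ be its convolution with a standard radial mollifier supported in the ball of radius $\delta$. Then $z^0$ is divergence free, and
\[
|z^0|\le c\,\delta^{1-d}|q|=o(\theta)\,|q| .
\]
Since $\delta/\varrho\to0$, the cylinders $Y_b:=\{\varrho/2<x_1<\ell_b-\varrho/2,\ |x'|<\delta\}$ are disjoint for small $h$, and $Y_b$ has distance more than $\delta$ from all other bars. In $Y_b$ we have $z^0=q_b\,g(x')\,n_b\otimes n_b$, where $g$ is a radial probability density that vanishes for $|x'|\ge\delta$ and satisfies $g\le c\,\delta^{1-d}$.

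The function $g_b:=(\theta/s_b)1_{D_b}$ is also a radial probability density. Hence the equation $\Delta'G_b=g_b-g$ has a radial solution that vanishes for $|x'|\ge\delta$. Integration in the radial variable gives $|\nabla'G_b|\le c\,\theta\delta$ and $|G_b|\le c\,\theta\delta^2$.

Let $\psi=\psi(x_1)$ be a smooth cut-off function with values in $[0,1]$. We require that it equals $1$ on $[2\varrho,\ell_b-2\varrho]$, that it vanishes outside $[\varrho,\ell_b-\varrho]$, and that $|\psi'|\le c/\varrho$ and $|\psi''|\le c/\varrho^2$. The symmetric field
\[
\zeta_b:=\begin{pmatrix}\psi\,\Delta'G_b&-\psi'\,(\nabla'G_b)^T\\[1mm]-\psi'\,\nabla'G_b&\psi''\,G_b\,\Id_{d-1}\end{pmatrix}
\]
is divergence free and vanishes outside $Y_b$. We set
\[
R_hq:=z^0+\sum_bq_b\,\zeta_b .
\]
In the part of $Y_b$ where $2\varrho<x_1<\ell_b-2\varrho$, this field equals $q_b\,g_b\,n_b\otimes n_b$. It follows that $R_hq$ vanishes outside $S_h$, so $R_hq\in H_h$. The terms with $\psi'$ and $\psi''$ are of order $\theta\delta/\varrho=o(\theta)$. Therefore, uniformly on $\T^d$,
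\begin{equation}\label{eq:Linfty}
\theta^{-1}R_hq=\sum_b1_{Y_b}\,\psi\,1_{D_b}(x')\,\frac{q_b}{s_b}\,n_b\otimes n_b+o(1)\,|q| .
\end{equation}

The contribution of $\cU_h$ to $|R_hq|^2_{H_h}$ is at most $c\,\theta|\cU_h||q|^2\to0$. The contribution of $\cT_b$ is $(\ell_b-4\varrho)c_bq_b^2/s_b$. Hence $|R_hq|_{H_h}\to|q|_H$. If $q\in K$, then the sum in \eqref{eq:Linfty} has values in $K_0$, since at most one of its terms is non-zero at each point. As $0$ is an interior point of $K_0$, we obtain $\lambda R_hq\in K_h$ for every $\lambda\in(0,1)$ and small $h$. This proves (a).

\smallskip\emph{Step 3: Limits of bounded sequences.} Let $z_h$ be bounded in $H_h$. For bounded measurable $\varphi$ we have
\begin{equation}\label{eq:CS}
\Big|\int\varphi:z_h\Big|\le c\,\Big(\theta\int_{S_h}|\varphi|^2\Big)^{1/2}.
\end{equation}
By \eqref{eq:mass}, a subsequence of the measures $z_h\,dx$ converges to $\sum_bz_b\,\cH^1|_{\Gamma_b}$ with $z_b\in L^2(\Gamma_b;E)$. This limit is divergence free.

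Let $\chi$ be a smooth function supported near an interior point of $\Gamma_b$. The test fields $\chi\,x'_j\,a$ with $a\in\R^d$ show that $z_b$ vanishes on all vectors normal to the bar. By symmetry, $z_b=q_b(x_1)\,n_b\otimes n_b$. The test fields $\chi\,n_b$ show that $q_b$ is constant. Test fields supported near a node now give the balance of fluxes. Hence $q\in V$, and $J_h^*z_h=\int z_h\to M(q)$.

By \eqref{eq:mass} and \eqref{eq:CS}, small neighborhoods of the nodes carry uniformly small mass of $|z_h|$ as $h\to0$. Therefore
\[
\int_{\cT_b}z_h\to\ell_bq_b\,n_b\otimes n_b .
\]
For $q'\in V$ we conclude from Step 2 that
\[
(R_hq',z_h)_{H_h}=\sum_b\frac{q'_b}{s_b}\,C_0(n_b\otimes n_b):\int_{\cT_b}z_h+o(1)\ \to\ (q',q)_H .
\]
So $q$ is the limit of $R_h^*z_h$. In the situation of (b), it is thus independent of the subsequence. If $z_h\in K_h$, then convexity gives $\int_{\cT_b}z_h\in\theta|\cT_b|K_0=(\ell_b-4\varrho)s_bK_0$, and hence $q\in K$. This proves (b).
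\end{proof}

\begin{lem}[Filling the pores]\label{lem:fill}
The law of a system \eqref{eq:porous} is a limit of effective laws of media \eqref{eq:twophase}.
\end{lem}

\begin{proof}
Let $\theta_n:=\theta$ in $S$, $\theta_n:=1/n$ outside $S$, and $\kappa_n:=1/n$. By Lemma \ref{lem:cell}, the effective law of this medium belongs to the space $H_n=Z\times L^2(\T^d;E)$ with
\[
|(z,\beta)|^2=\int_{\T^d}\theta_n^{-1}\big(z:C_0z+n|\beta|^2\big),
\]
and to the constraint $z-\beta\in\theta_nK_0$. The maps $R_nz:=(z,0)$ are isometries and send $K$ into $K_n$.

Let $(z_n,\beta_n)$ be bounded in $H_n$. Then $\beta_n\to0$ in $L^2(\T^d)$ and $z_n\to0$ in $L^2(\T^d\setminus S)$. Along a subsequence, $z_n\weakto z$ in $L^2(\T^d)$ with $z\in H$. It follows that $R_n^*(z_n,\beta_n)\weakto z$ and $\int z_n\to\int z$. If the constraints hold, then $z\in\theta K_0$ almost everywhere in $S$ by convexity. Lemma \ref{lem:conv} applies.
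\end{proof}

\subsection{Conclusion of the proof}

Theorem \ref{thm:interp} gives the equivalence of (ii) and (iii). Lemma \ref{lem:cell} and Corollary \ref{cor:closed} show that (i) implies (iii). Since the convergence of sweeping laws is metrizable, Lemmas \ref{lem:poly}, \ref{lem:truss}, \ref{lem:embed} and \ref{lem:thick} can be combined to show that (iii) implies (iv). In the same way, Lemma \ref{lem:fill} shows that (iv) implies (v). Periodic media are stationary and ergodic, so (v) implies (i). The uniformity of the convergence was noted after \eqref{eq:holder}. This proves Theorem \ref{thm:main}.\qed

\section{Consequences of the characterization}\label{sec:cons}

\subsection{Homogenization without a cell problem}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Step 1: Choice of the subsequence.} Let $(U_i,f_i)_{i\in\mathbb N}$ be dense in $\cD$. By \eqref{eq:apriori}, there is a subsequence along which all corresponding solutions $(u_i^\eps,\sigma_i^\eps)$ converge weakly, with limits $(u_i,\sigma_i)$. By \eqref{eq:apriori} and \eqref{eq:lip}, the solutions then converge weakly for all data, and the limits satisfy the same two estimates. The convergence also holds weakly at each fixed time. We write $\xi^\eps_i:=\nabla^su^\eps_i$ and $\xi_i:=\nabla^su_i$, and we use the states $(i,t)$.

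\smallskip\emph{Step 2: A pointwise inequality.} At a point $x$, let $\mathcal E(\sigma,p):=\sigma:C_\eps\sigma+p:B_\eps p$. For a state $c$ and $r\in\{1,-\mu\}$, we test the flow rule with $r(\sigma^\eps_c-B_\eps p^\eps_c)\in K_\eps(x)$. Along every record we find
\[
2(\sigma^\eps-r\sigma^\eps_c):\dot\xi^\eps\ge\frac d{dt}\,\mathcal E(\sigma^\eps-r\sigma^\eps_c,\,p^\eps-rp^\eps_c).
\]
By \eqref{eq:bounds}, there is $\alpha=\alpha(\gamma)>0$ such that the quadratic form
\[
\mathcal E(\sigma,p)-\alpha|\xi|^2-\alpha|\sigma-\alpha\xi|^2,\qquad\xi=C_\eps\sigma+p,
\]
is non-negative. It is thus a sum of squares of linear functions of $(\sigma,p)$. Given a test, we apply \eqref{eq:test} to each of these functions and obtain, for almost every $x$,
\begin{equation}\label{eq:local}
2\sum_k\lambda_k\int_{t_{a_k}}^{t_{b_k}}(\sigma^\eps-r_k\sigma^\eps_{c_k}):\dot\xi^\eps
\ \ge\ \alpha\,\cQ(\xi^\eps)+\alpha\,\cQ(\sigma^\eps-\alpha\xi^\eps).
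\end{equation}
Here $\cQ$ is extended to $E$-valued functions by the formula in \eqref{eq:test}.

\smallskip\emph{Step 3: Passage to the limit.} We multiply \eqref{eq:local} by $0\le\varphi\in C_c^\infty(Q)$ and integrate. The right hand side is a non-negative quadratic form in finitely many weakly convergent fields, so it is lower semicontinuous.

On the left hand side we use the div-curl argument. Let $\tau^\eps(t):=\sigma_i^\eps(t)-r\sigma^\eps_j(s)$. Then
\[
\int_Q\varphi\,\tau^\eps:\dot\xi_i^\eps
=\big\langle f_i(t)-rf_j(s),\varphi\,\dot u_i^\eps\big\rangle-\int_Q\tau^\eps:(\dot u^\eps_i\otimes\nabla\varphi).
\]
By the compact embedding of $L^2(Q)$ in $H^{-1}(Q)$ and dominated convergence, $\tau^\eps$ converges strongly in $L^2(0,T;H^{-1}(Q))$. The factors $\varphi\dot u_i^\eps$ and $\dot u_i^\eps\otimes\nabla\varphi$ converge weakly in $L^2(0,T;H^1_0(Q))$. Hence the time integrals converge to those of the limit fields. For each test, \eqref{eq:local} therefore holds for $(\xi_i,\sigma_i)$ at almost every $x$.

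There are countably many finite lists of states with rational times and of factors $r_k$. For each list, we choose a countable dense set of weights that make it a test. Outside one null set, \eqref{eq:local} holds for all these tests. By continuity, it then holds for all tests, since times can be approximated by rational times with the same order and coincidences. In view of \eqref{eq:Wformula}, this says that, for almost every $x$, the records
\[
\big(\xi_i(x),\ \sigma_i(x)-\alpha\xi_i(x)\big),\qquad i\in\mathbb N,
\]
satisfy the work inequalities for $(\alpha^{-1}\Id,\mu)$.

\smallskip\emph{Step 4: The local law.} By Theorem \ref{thm:interp}, these records lie on the graph of some $\Sigma'\in\cL:=\cL_\mu(\alpha^{-1}\Id)$. We choose Borel representatives of $\xi_i,\sigma_i:Q\to X$. By \eqref{eq:holder}, the evaluation map $\cL\times X\to C([0,T];E)$ is continuous. Hence the pairs $(x,\Sigma')$ with this property form a Borel subset of $Q\times\cL$. A Borel subset of a product of Polish spaces has a universally measurable selection over its projection, by the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Kec}. Let $x\mapsto\Sigma'_x$ be such a selection, extended arbitrarily on a null set, and let
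\[
\Sigma_x(\xi):=\alpha\xi+\Sigma'_x(\xi).
\]
This operator belongs to the product of a system for $\Sigma'_x$ with the system $(E,E,\sqrt\alpha\,\Id)$. By construction, $\sigma_i=\Sigma_x(\xi_i)$ for all $i$.

Let $(U,f)\in\cD$ be arbitrary, with weak limits $u$, $\sigma$ and $\xi=\nabla^su$. We select indices with $(U_i,f_i)\to(U,f)$. By Step 1, $\xi_i\to\xi$ and $\sigma_i\to\sigma$ in $C([0,T];L^2(Q))$, and $\xi_i$ is bounded in $L^2(Q;X)$. The inequality $\|\zeta\|_\infty^2\le2\|\zeta\|_{L^2}\|\dot\zeta\|_{L^2}$ for $\zeta\in X$ gives $\xi_i\to\xi$ in $L^2(Q;C([0,T];E))$. We integrate \eqref{eq:holder} over $Q$ and find $\sigma=\Sigma_x(\xi)$. Thus $u$ solves \eqref{eq:limit}.

\smallskip\emph{Step 5: Uniqueness.} For two solutions $u,\tilde u$ of \eqref{eq:limit}, we test the difference of the equations with $\partial_t(u-\tilde u)$ on $(0,t)$. By \eqref{eq:mono} for $\Sigma'_x$, we obtain $\alpha\|\nabla^s(u-\tilde u)(t)\|_{L^2}^2\le0$, so $u=\tilde u$.

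Finally, given $\xi\in X$, we choose $U=\xi(t)x$ and $f=-\nabla\cdot\Sigma_x(\xi)$. Then $u=U$, and the limit stress is $\Sigma_x(\xi)$. Any other family with the stated properties has the same value on $\xi$ for almost every $x$. A countable dense set of paths $\xi$ shows that the two families agree almost everywhere.
\end{proof}

\subsection{The number of experiments}

\begin{proof}[Proof of Corollary \ref{cor:ident}]
We split the strain orthogonally as $\xi=(\xi^1,\xi^2,\xi')\in\R\times\R\times E'$. For $n\ge2$, let $H:=\R^n\times\R\times E'$ with the squared norm $\|y\|^2+z^2+|\xi'|^2$, where $\|y\|^2:=\frac1n\sum_iy_i^2$. Let $J\xi:=((\xi^1,\dots,\xi^1),\xi^2,\xi')$, so that $A=\Id$. We set $y_0:=0$. For each word $w\in\{\pm1\}^n$ with $w_1=1$, let $a_w(y):=\sum_{i=1}^nw_i(y_i-y_{i-1})$ and
\[
K:=\{|y_i|\le i\ \forall i,\ |z|\le\tfrac12\},\qquad K_w:=K\cap\{|a_w(y)+z|\le n\}.
\]
These sets are of class $1$.

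\smallskip\emph{Step 1: A path detects few words.} For $K$, the components evolve independently, and $|\dot y_i|\le|\dot\xi|$. We always have $|y_i-y_{i-1}|\le1$. For $i=1$ this is a constraint. For $i\ge2$, the inequality $y_i-y_{i-1}>1$ would imply $y_i>-i$ and $y_{i-1}<i-1$, hence $\dot y_i\le\dot\xi^1\le\dot y_{i-1}$. The other sign is symmetric.

If the solution for $K$ stays in $K_w$, it is also the solution for $K_w$. Otherwise, $|a_w(y)|>n-\frac12$ at some time. At this time, either $w_i(y_i-y_{i-1})>\frac12$ for all $i$, or the same holds with $-w$. Between two such times for different words, some difference $y_i-y_{i-1}$ changes by more than $1$, which requires a path length of at least $\frac12$. A path of length at most $2n^2$ therefore distinguishes $K_w$ from $K$ for at most $4n^2+1$ words.

\smallskip\emph{Step 2: Every word is detected by some path.} We first change $\xi^1$ by $nw_n$. Then, for $i=n-1,\dots,1$, we change it by $2iw_i$ if $w_i\ne w_{i+1}$, and leave it unchanged otherwise. After step $i$ we have $y_k=w_ik$ for $k\le i$. During this step the components with $k\ge i$ move with $\xi^1$, since this motion satisfies $|y_k|\le|y_i|+k-i\le k$. We thus reach $y_i-y_{i-1}=w_i$ for all $i$ with a path of length at most $n^2$. So far $z=0$ and $|a_w(y)|\le n$, and the solutions for $K$ and $K_w$ agree.

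We now increase $\xi^2$ by $\frac12$, and parametrize this segment with unit speed. For $K$, the second stress component $z$ ends at $\frac12$. For $K_w$, let its final value be $\frac12-\Delta$. By \eqref{eq:basic}, $\|\dot y\|^2=\dot z(1-\dot z)\le1-\dot z$. Since $a_w(y)=n$ at the start of the segment and $|a_w(v)|\le2n\|v\|$, the constraint gives
\[
\tfrac12-\Delta\le2n\int_0^{1/2}\|\dot y\|\le2n\sqrt{\Delta/2}.
\]
Hence $\Delta\ge1/(32n^2)$.

\smallskip\emph{Step 3: Scaling.} We divide all convex sets and paths by $2n^2$, and choose the largest $n$ with $1/(64n^4)\ge2\delta$. For small $c$ and $\delta_0$ we have
\[
(4n^2+1)\exp(c\,\delta^{-1/4})<2^{n-1}.
\]
So there is a word $w$ for which the laws of $K$ and $K_w$ agree on all given paths. They differ by at least $2\delta$ at the end of a path of length at most $1$. By Theorem \ref{thm:main}\,(v), both laws can be approximated by two-phase von Mises media, with an error below $\frac12\min\{\eta,\delta\}$ on all paths of length at most $1$ and with elasticity tensors close to $\Id$.
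\end{proof}

\appendix
\section{An example of a monotone law that is not effective}

Energy methods in the homogenization of plasticity rely on the monotonicity \eqref{eq:mono}. We construct a causal, rate-independent operator that satisfies \eqref{eq:mono} with $\Lambda=1$, but violates the work inequalities for every $A$ and $\mu$. Its internal variable moves in a tree.

Let $Y$ consist of three half-lines glued at their end points, with the path metric. Let $h_j:Y\to\R$ be the distance from the center on the half-line $j$, and the negative of this distance on the other two. The functions $h_j$ are concave along geodesics. With orthonormal $E_1,E_2,E_3\in E$, the set
\[
\cK:=\{(\sigma,\eta)\in E\times Y\,|\,\sigma:E_j\le h_j(\eta)\text{ for }j=1,2,3\}
\]
is closed and geodesically convex. It is therefore a complete space of non-positive curvature. For constant $\dot\xi$, the gradient flow of the convex Lipschitz function $(\sigma,\eta)\mapsto-\dot\xi:\sigma$ exists from every initial point. It is the unique absolutely continuous curve $y=(\sigma,\eta)$ with this initial point and
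\begin{equation}\label{eq:tree}
\frac12\frac d{dt}\dist(y,y')^2\le\dot\xi:(\sigma-\sigma')\qquad\forall y'=(\sigma',\eta')\in\cK,
\end{equation}
see \cite[Theorem 4.0.4]{AGS}. Starting from $\sigma=0$ and the center of $Y$, this defines $\Sigma(\xi):=\sigma$ for piecewise affine $\xi$. The choice $y'=y(s)$ bounds the speed of $y$ by $|\dot\xi|$. Adding \eqref{eq:tree} for two solutions gives \eqref{eq:mono} with $\Lambda=1$. By \eqref{eq:holder}, $\Sigma$ extends to a causal, rate-independent operator on $X$ that satisfies \eqref{eq:mono}.

Let $\eta$ move with unit speed towards the infinite end of the half-line $j$, and let $\sigma:=\sum_ih_i(\eta)E_i$. This curve satisfies \eqref{eq:tree} with $\dot\xi:=\dot\sigma+E_j$. Indeed, it suffices to check that
\[
\frac12\frac d{dt}\dist(\eta,\eta')^2\le h_j(\eta)-h_j(\eta').
\]
When $\eta$ moves away from $\eta'$, both sides equal $\dist(\eta,\eta')$. When it moves towards $\eta'$, the left hand side is $-\dist(\eta,\eta')$, and $h_j$ has Lipschitz constant $1$.

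We consider three records, with indices modulo $3$. In record $i$, the point $\eta$ first moves to distance $1$ on the half-line $i$, which defines the state $a_i$. It then moves to distance $1$ on the half-line $i+1$, which defines the state $b_i$. With $v_i:=2E_i-(E_1+E_2+E_3)$ we have $\sigma_{a_i}=v_i$ and $\sigma_{b_i}=v_{i+1}$, and we compute
\[
\int_0^{t_{a_i}}\sigma:\dot\xi=2,\qquad\int_{t_{a_i}}^{t_{b_i}}(\sigma-v_{i+1}):\dot\xi=-6 .
\]
Take $r=1$, the weight $3$ for the triples $(o,a_i,o)$, and the weight $1$ for the triples $(a_i,b_i,a_{i+1})$. This is a test, since
\[
\cQ(g)=\Big(\sum_ig(a_i)\Big)^2+\sum_i\big(g(b_i)-g(a_{i+1})\big)^2 .
\]
Let $v:=v_1+v_2+v_3\ne0$. By \eqref{eq:Wformula}, the sum in \eqref{eq:work} equals $18-18-\frac12\,v:A^{-1}v<0$. By Theorem \ref{thm:main}, there is no positive definite $A$ for which $(A,\Sigma)$ is a limit of effective laws.

\end{document}
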